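\documentclass[11pt,a4paper]{article}

\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\imp}{\mathbin{\rightarrow}}
\newcommand{\SF}{\mathrm{S5}}
\newcommand{\BL}{\mathcal{BL}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\Luk}{[0,1]_{\textrm{\rm\L}}}
\newcommand{\Prd}{[0,1]_{\Pi}}

\begin{document}

\title{Standard completeness theorems for the S5-modal logic of all continuous t-norms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Castaño, Díaz Varela and Savoy proved a finitary and an infinitary standard completeness theorem for S5-modal \L ukasiewicz logic. We obtain theorems of both kinds for the class of all continuous t-norms and for the product t-norm. For the former, H\'ajek's calculus becomes finitely strongly complete after adding two axiom schemata. Neither can be omitted, and one of them shows that the calculus is incomplete even for models over arbitrary BL-chains. Strong completeness is reached with an infinitary rule and a rule with a fresh variable; we prove that no countable set of substitution-invariant rules, finitary or not, can achieve it. For the product t-norm, neither the new axioms nor fresh variables are needed.
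\end{abstract}

\section{Introduction}

The S5-modal logics of H\'ajek \cite{Hajek98} are the modal form of the one-variable fragments of first-order fuzzy logics. Their set $Fm$ of formulas is generated from a countably infinite set $Prop$ by the connectives $\wedge,\vee,*,\imp,0,1$ of Basic Logic $\BL$ together with $\square$ and $\lozenge$. A {\em structure} $\mathbf{M}=\langle X,e,\mathbf{B}\rangle$ consists of a non-empty set $X$ of worlds, a BL-chain $\mathbf{B}$ and a map $e\colon X\times Prop\to B$. The connectives of $\BL$ are evaluated world by world, and
\[
\|\square\psi\|_{\mathbf{M},x}:=\inf_{y\in X}\|\psi\|_{\mathbf{M},y},\qquad
\|\lozenge\psi\|_{\mathbf{M},x}:=\sup_{y\in X}\|\psi\|_{\mathbf{M},y}.
\]
The structure is {\em safe} if all these values exist. It is a {\em model} of $\Gamma\subseteq Fm$ if, moreover, each member of $\Gamma$ has value $1$ at each world. For a class $\mathbb{C}$ of BL-chains, $\Gamma\vDash_{\SF(\mathbb{C})}\varphi$ means that all models of $\Gamma$ over members of $\mathbb{C}$ are models of $\varphi$. Our subject is the logic $\SF(\TT)$, where $\TT$ is the class of {\em standard} BL-chains, those given by a continuous t-norm on $[0,1]$. The \L ukasiewicz and product chains are denoted by $\Luk$ and $\Prd$.

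For an axiomatic extension $\mathcal{C}$ of $\BL$, such as \L ukasiewicz logic $\mathcal{L}$ or product logic $\mathcal{P}$, H\'ajek's calculus $\SF(\mathcal{C})$ has the rules of Modus Ponens and Necessitation, the axioms of $\mathcal{C}$, and the axioms
\[
\begin{array}{ll}
\square\varphi\imp\varphi, & \varphi\imp\lozenge\varphi,\\
\square(\nu\imp\varphi)\imp(\nu\imp\square\varphi),\qquad & \square(\varphi\imp\nu)\imp(\lozenge\varphi\imp\nu),\\
\square(\varphi\vee\nu)\imp(\square\varphi\vee\nu), & \lozenge(\varphi*\varphi)\leftrightarrow(\lozenge\varphi*\lozenge\varphi).
\end{array}
\]
Here and below, $\nu$ ranges over formulas all of whose variable occurrences are in the scope of a modality.

The \L ukasiewicz and G\"odel calculi are strongly complete for models over the corresponding chains \cite{CCDVR21}. Castaño, Díaz Varela and Savoy \cite{CDS-a} proved that $\SF(\mathcal{L})$ is finitely strongly complete with respect to $\SF(\Luk)$, and that one infinitary rule makes it strongly complete. Their finitary theorem rests on models in which infima and suprema are attained. Such models do not suffice for other t-norms: $\{\neg\neg p,\neg\square p\}$ has a model over $\Prd$, but none of this kind. In \cite{CDS-b} the same authors axiomatize the full first-order logic of $\TT$ with an infinitary rule. This does not give a calculus for $\SF(\TT)$, because a derivation of a one-variable formula may need further variables. The general axiomatization theorem of Cintula, Metcalfe and Tokuda \cite{CMT24} requires a variety with the superamalgamation property and does not apply to $\TT$.

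Let $\SF(\BL)^+$ be the extension of $\SF(\BL)$ by the schemata
\begin{gather}
\square(\varphi*\varphi)\imp(\square\varphi*\square\varphi),\tag{RC}\\
\Bigl(\square\bigl(((\nu\imp\varphi)\imp\varphi)\imp\nu\bigr)\wedge(\psi\imp\psi*\nu)\Bigr)\imp\bigl((\psi\imp\square\varphi)\vee\nu\bigr).\tag{LB}
\end{gather}
The first comes from H\'ajek and Montagna \cite{HM08} and is also used in \cite{CDS-b}. The second appears to be new. Roughly, it says that if $\varphi$ never falls below the Wajsberg component of $\nu$, then every lower bound of that component is at most $\square\varphi$.

Our main result is that $\SF(\BL)^+$ is finitely strongly complete with respect to $\SF(\TT)$ (Theorem \ref{T:main}). Consequence from finitely many premises in $\SF(\TT)$ is also decidable (Corollary \ref{C:dec}). The same proof gives finite strong completeness of $\SF(\mathcal{P})$ with respect to $\SF(\Prd)$, and it contains the theorem of \cite{CDS-a} as the case of a single component (Theorem \ref{T:prodfin}). Both (RC) and (LB) are needed, although (LB) holds over every BL-chain (Theorem \ref{T:indep}). Thus the completeness of $\SF(\BL)$ for BL-chains, quoted in \cite{CCDVR17} from \cite{Hajek10}, fails for the calculus displayed above.

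For arbitrary sets of premises, we show that Ku\l acka's infinitary rule \cite{Kulacka18} and a modal form of the density rule of Takeuti and Titani \cite{TT84} yield strong completeness with respect to $\SF(\TT)$ (Theorem \ref{T:strong}). For $\SF(\Prd)$ the first rule suffices (Theorem \ref{T:prodinf}). The density rule involves a fresh variable, and some device of this sort is unavoidable: $\SF(\TT)$ cannot be axiomatized by countably many substitution-invariant rules, even with infinitely many premises (Theorem \ref{T:no}).

Our method is algebraic. We assume the basic theory of BL-algebras, MV-algebras and hoops \cite{Hajek98,CDM00,BF00}. By an {\em o-group} we mean a totally ordered Abelian group. We use the fact that the first-order theory of non-trivial divisible o-groups is complete and has quantifier elimination \cite[Section 3.1]{Marker02}. We also use H\"older's theorem: an Archimedean o-group embeds into $\RR$, uniquely up to a positive factor.

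\section{Finitary S5-modal logics based on continuous t-norms}

\subsection{Algebraic results}

Propositional standard completeness can be proved by moving a finite part of a BL-chain into the reals, one component at a time \cite{CEGT00,AM03}. We do this simultaneously for all chains in a subdirect representation of a monadic algebra. Each chain is moved in infinitely many ways, so that the quantifiers become infima and suprema.

\subsubsection*{Basic definitions and results}

A {\em monadic BL-algebra} is a BL-algebra with unary operations $\forall,\exists$ satisfying
\begin{enumerate}[(M1)]\itemsep0em
\item $\forall x\imp x\approx 1$,
\item $\forall(x\imp\forall y)\approx\exists x\imp\forall y$,
\item $\forall(\forall x\imp y)\approx\forall x\imp\forall y$,
\item $\forall(\exists x\vee y)\approx\exists x\vee\forall y$,
\item $\exists(x*x)\approx\exists x*\exists x$.
\end{enumerate}
These algebras form the equivalent algebraic semantics of $\SF(\BL)$ \cite{CCDVR17}. This is a Lindenbaum--Tarski argument and does not depend on completeness for chains. We write $\mathbb{MBL}^+$ for the subvariety corresponding to $\SF(\BL)^+$. For $\mathbf{T}\in\TT$ and $X\neq\emptyset$, we regard $\mathbf{T}^X$ as a monadic BL-algebra whose quantifiers give the constant functions $\inf$ and $\sup$.

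\begin{lemma}[{\cite[Sections 2 and 3]{CCDVR17}}]\label{L:basic}
Let $\mathbf{A}$ be a monadic BL-algebra and $C:=\exists A$.
\begin{enumerate}[$(1)$]\itemsep0em
\item $C=\forall A$ is a subalgebra, $\forall a=\max\{c\in C:c\le a\}$ and $\exists a=\min\{c\in C:c\ge a\}$.
\item Congruences correspond to filters closed under $\forall$, and $\mathbf{A}$ is a subdirect product of algebras in which the range of $\exists$ is a chain.
\item If $C$ is a chain, then the prime filters $P$ with $P\cap C=\{1\}$ have intersection $\{1\}$.
\end{enumerate}
Conversely, let $C$ be a totally ordered subalgebra of a BL-algebra such that the maxima and minima in $(1)$ exist. They define a monadic BL-algebra provided that {\rm(M5)} holds and that $a\vee c=1$ with $c\in C$ implies $a=1$ or $c=1$.
\end{lemma}

We call $\mathbf{A}$ {\em FSI} (finitely subdirectly irreducible) when $C$ is a non-trivial chain. In that case, a {\em point} of $\mathbf{A}$ is a quotient map of BL-algebras $h\colon A\to A_h:=A/P$ with $P$ as in (3). We identify $C$ with its image in each chain $A_h$. By (3), $a\le b$ if and only if $h(a)\le h(b)$ for all points $h$.

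For an o-group $G$, let $\W(G)$ be the hoop on $\{x\in G:x\le0\}$ with $x*y=x+y$ and $x\imp y=\min\{y-x,0\}$. For $u>0$ in $G$, let $\W(G,u)$ be the hoop on $[-u,0]$ with the same implication and $x*y=\max\{x+y,-u\}$. In both, the neutral element of $G$ plays the role of $1$.

Every non-trivial BL-chain $\mathbf{B}$ is an ordinal sum of totally ordered Wajsberg hoops \cite{AM03}. That is, $B\setminus\{1\}$ is partitioned into intervals $K$, its {\em components}, and each $\widehat K:=K\cup\{1\}$ is either {\em cancellative}, of the form $\W(G)$, or {\em bounded}, of the form $\W(G,u)$ with $u$ a strong unit. An element is {\em above} ({\em below}) $K$ if it is strictly greater (smaller) than every element of $K$. Write $x\sim y$ if $x$ and $y$ lie in the same component, and $x\ll y$ if $x<1$ and $y$ is above the component of $x$. In the latter case $x*y=y\imp x=x$. The following facts are immediate.
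\begin{enumerate}[(C1)]\itemsep0em
\item If $x<y$, then $y\imp x\sim x$ and $y\imp x\ge x$, with equality exactly when $x\ll y$.
\item $(y\imp x)\imp x$ equals $1$ if $x\ll y$, and equals $x\vee y$ otherwise.
\item Let $x<1$. Then $x^n\sim x$ for $n\geq1$, and $x$ is idempotent if and only if it is least in its component. If $x*y=x$, then $x\ll y$ or $x$ is idempotent.
\end{enumerate}

A {\em partial embedding} of a subset of an algebra into another algebra is an injective map that preserves each operation whenever the arguments and the result lie in the subset. For subsets of chains we also require it to be increasing. By completeness of the theory of divisible o-groups, finite subsets of $\W(G)$ partially embed into $\W(\RR)$, and finite subsets of $\W(G,u)$ into $\W(\RR,1)$. Since $\W(G)$ is a subhoop of $\W(\mathbb{Z}\times_{\rm lex}G,(1,0))$, finite subsets of any $\widehat K$ partially embed into $\W(\RR,1)$.

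A {\em real sum} is a BL-chain that is an ordinal sum of countably many copies of $\W(\RR)$, $\W(\RR,1)$ and the two-element hoop $\mathbf{2}$. Completions like the following one also occur in \cite{HM08,CDS-b}.

\begin{lemma}\label{L:completion}
Every real sum $\mathbf{D}$ has an embedding into a standard BL-chain that preserves all existing infima and suprema. If $\mathbf{D}$ is densely ordered, the image can be taken to be dense.
\end{lemma}

\begin{proof}
If $x$ has an immediate successor, then $\{x\}$ is a component. Insert a copy of $\W(\RR)$ directly after each such component. Since elements are inserted only between consecutive elements, infima and suprema are preserved. The result $\mathbf{D}'$ is a densely ordered real sum with a countable dense subset, so its Dedekind completion may be identified with $[0,1]$. The completion also preserves infima and suprema, and it adds no element inside a component.

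Hence a bounded non-singleton component becomes an interval $[\alpha,\beta)$. A cancellative one becomes an interval $(\alpha,\beta)$, where $\alpha$ is new or forms a singleton component. Take the ordinal sum t-norm which on $[\alpha,\beta]$ is the corresponding copy of the \L ukasiewicz t-norm in the first case, and of the product t-norm in the second. It is continuous, and its non-singleton components are those of $\mathbf{D}'$. So it contains $\mathbf{D}'$ as a subalgebra.
\end{proof}

\subsubsection*{Components and quantifiers}

In the next two lemmas, $\mathbf{A}$ is an FSI algebra in $\mathbb{MBL}^+$ and $C=\exists A$. By (C1), each component $K$ of $C$ lies in a unique component $K^h$ of $A_h$, and $K^h\cap C=K$. We say that $b\in A$
\begin{itemize}\itemsep0em
\item {\em ascends in $K$} if $\exists b$ is above $K$, but there is no point $h$ with $h(b)$ above $K^h$;
\item {\em descends in $K$} if $\forall b$ is below $K$, but there is no point $h$ with $h(b)$ below $K^h$.
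\end{itemize}

\begin{lemma}\label{L:rigid}
Let $K$ be a component of $C$, let $b\in A$, and let $h$ be a point.
\begin{enumerate}[$(1)$]\itemsep0em
\item If $K$ has a greatest element $m$, then $m$ is greatest in $K^h$, and nothing ascends in $K$. If $K$ is a singleton, then $K^h=K$.
\item If $b$ ascends in $K$, then every element of $A_h$ above $K^h$ is at least $\exists b$.
\item If $\forall b\ll g(b)$ for every point $g$, then $\{\forall b\}$ is a component of $C$.
\item If $b$ descends in $K$, then every lower bound of $K^h$ in $A_h$ is at most $\forall b$. In particular, $K^h$ is cancellative.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose $m<h(t)\in K^h$, and put $s:=t\wedge(t\imp m)$. Then $s^2\le m$, so $(\exists s)^2\le m$ by (M5). Thus $\exists s$ is not above $K$, whence $s\le m$. But $h(s)>m$ by (C1), a contradiction. Consequently, if no $g(b)$ is above $K^g$, then $b\le m$ and $\exists b\le m$. If $K=\{m\}$, then $m$ is idempotent, so it is also least in $K^h$.

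(2) Fix $f\in K$, let $h(t)$ be above $K^h$, and put
\[
s:=((t\imp f)\imp f)\imp(t\vee f).
\]
For any point $g$, (C2) gives $g(s)=g(t)$ if $f\ll g(t)$, and $g(s)=1$ otherwise. So $g(s)$ is always above $K^g$, and $\forall s$ is an upper bound of $K$. By (1), $K$ has no greatest element, so $\forall s$ is above $K$. Hence $b\le\forall s$, and $\exists b\le\forall s\le h(s)=h(t)$.

(3) Put $c:=\forall b$. By (C3), $c\le b^2$, so $c\le\forall(b^2)\le c^2$ by (RC). Thus $c$ is least in its component. Any $c'\in C$ with $c'\sim c$ satisfies $c'\le b$, and hence $c'\le c$.

(4) Fix $f\in K$ and put $b':=b\wedge f$. Then $\forall b'=\forall b$, and $g(b')\in K^g$ for all $g$. By (C2), $(f\imp b')\imp b'=f$. So (LB) gives
\[
t\imp t*f\ \le\ (t\imp\forall b)\vee f\qquad\text{for all }t\in A.
\]
If $h(t)$ is a lower bound of $K^h$, then $h(t)*f=h(t)$, so $h$ maps the left side to $1$. Since $f<1$, we get $h(t)\le\forall b$. As $\forall b$ is below $K^h$, this component has no least element.
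\end{proof}

\subsubsection*{Partial functional representation}

We first treat a single component of $C$.

\begin{lemma}\label{L:charts}
Let $S\subseteq A$ be finite with $0,1\in S$, and let $K$ be a component of $C$ meeting $S$. Let $\mathbf{T}_K$ be $\mathbf{2}$ if $K$ is a singleton, $\W(\RR)$ if all $K^h$ are cancellative, and $\W(\RR,1)$ otherwise. There is a partial embedding $\iota_K\colon S\cap\widehat K\to T_K$ with the following properties, where an {\em $h$-chart} is a partial embedding of $h(S)\cap\widehat{K^h}$ into $\mathbf{T}_K$ extending $\iota_K$.
\begin{enumerate}[$(1)$]\itemsep0em
\item Every point $h$ has an $h$-chart.
\item If $b\in S$ ascends in $K$ and $t\in T_K$ is not the top, there are a point $h$ with $h(b)\in K^h$ and an $h$-chart $\sigma$ with $\sigma(h(b))>t$.
\item If $b\in S$ descends in $K$ and $t\in T_K$, there are a point $h$ with $h(b)\in K^h$ and an $h$-chart $\sigma$ with $\sigma(h(b))<t$.
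\end{enumerate}
\end{lemma}

\begin{proof}
If $K$ is a singleton, Lemma \ref{L:rigid} makes (1) trivial and (2), (3) vacuous. Otherwise we choose a non-trivial o-group $H$ and o-groups $G_h\supseteq H$ as follows.
\begin{enumerate}[(a)]\itemsep0em
\item If all $K^h$ are cancellative, write $\widehat K=\W(H)$ and $\widehat{K^h}=\W(G_h)$.
\item If $K$ is bounded, its least element is idempotent and hence least in each $K^h$. By Mundici's equivalence \cite{CDM00} we can write $\widehat K=\W(H,u)$ and $\widehat{K^h}=\W(G_h,u)$.
\item In the remaining case $\widehat K=\W(H_0)$. Put $H:=\mathbb{Z}\times_{\rm lex}H_0$ and $u:=(1,0)$. If $\widehat{K^h}=\W(G)$, put $G_h:=\mathbb{Z}\times_{\rm lex}G$. If $\widehat{K^h}=\W(G_h,u_h)$, then no product of elements of $K$ equals the idempotent $-u_h$. So $H_0$ is a subgroup of $G_h$ contained in $(-u_h,u_h)$, and we embed $H$ into $G_h$ by $(n,x)\mapsto nu_h+x$.
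\end{enumerate}
In (b) and (c), $\widehat{K^h}$ is a subhoop of $\W(G_h,u)$. In all cases $K$ is cofinal in $\{x\in H:x<0\}$. Let $\overline H\subseteq\overline G_h$ be the divisible hulls. This extension is elementary, by quantifier elimination.

Suppose that $b$ ascends in $K$ and that $t<0$ in $\overline H$. Choose $f\in K$ and a power $N$ of $2$ with $f/N\ge t$. By (M5), $\exists(b^N)=(\exists b)^N$ is above $K$, so $h(b)^N>f$ for some $h$. Then $h(b)\in K^h$, and $Nh(b)>f$ in $G_h$. Thus
\begin{equation}\label{E:up}
\text{for every $t<0$ in $\overline H$ there is $h$ with $h(b)\in K^h$ and $h(b)>t$.}
\end{equation}
Suppose instead that $b$ descends in $K$. Then we are in case (a), by Lemma \ref{L:rigid}(4). For each $f\in K$ we have $f\not\le b$, so some $h(b)$ is smaller than $f$. Thus
\begin{equation}\label{E:down}
\text{for every $t\in\overline H$ there is $h$ with $h(b)\in K^h$ and $h(b)<t$.}
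\end{equation}

Let $\bar c$ list $S\cap K$, followed by $u$ in cases (b) and (c), and let $\bar z$ be corresponding variables. For a point $h$, take variables $x_a$ for those $a\in S$ with $h(a)\in K^h$. There is a quantifier-free formula $\theta_h(\bar z,\bar x)$ of the language of o-groups saying that $x_c=z_c$ for $c\in S\cap K$, and that $h(a)\mapsto x_a$, with the top sent to the top, is a well-defined partial embedding. Its target is $\W(\cdot)$ in case (a), and $\W(\cdot,z_u)$ with $z_u>0$ otherwise. The formula only records the order and the partial operations on these $h(a)$. As $S$ is finite, only finitely many different formulas $\theta_h$ occur.

Consider the following finitely many first-order conditions on $\bar z$, where each disjunction is over the formulas $\theta_h$ with $h(b)\in K^h$:
\begin{align*}
&(\exists\bar x)\,\theta_h &&\text{for each point } h,\\
&(\forall t<0)\ \textstyle\bigvee(\exists\bar x)(\theta_h\text{ and }x_b>t)&&\text{for each $b\in S$ ascending in $K$},\\
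&(\forall t)\ \textstyle\bigvee(\exists\bar x)(\theta_h\text{ and }x_b<t)&&\text{for each $b\in S$ descending in $K$}.
\end{align*}
They hold of $\bar c$ in $\overline H$. Indeed, for each $t\in\overline H$, \eqref{E:up} or \eqref{E:down} provides witnesses $x_a=h(a)$ in some $\overline G_h$, and therefore there are witnesses in $\overline H$; the first condition is treated in the same way. By completeness of the theory, some real tuple satisfies all the conditions in $\RR$. After rescaling, we may assume that $z_u=1$ if $z_u$ occurs. This tuple defines $\iota_K$, and the three conditions are (1)--(3).
\end{proof}

\begin{theorem}\label{T:partial}
Let $\mathbf{A}\in\mathbb{MBL}^+$ be FSI and let $S_0\subseteq A$ be finite. Then $S_0$ partially embeds into the monadic BL-algebra $\mathbf{T}^X$ for some $\mathbf{T}\in\TT$ and some non-empty set $X$.
\end{theorem}

\begin{proof}
Put
\[
S:=S_0\cup\{0,1\}\cup\{\forall a,\ \exists a,\ a\imp\forall a,\ \exists a\imp a: a\in S_0\}.
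\]
Let $K_0<\dots<K_m$ be the components of $C$ meeting $S$, and let $\mathbf{T}_i$ and $\iota_i$ be given by Lemma \ref{L:charts} for $K_i$. Define the real sum
\[
\mathbf{D}:=\mathbf{T}_0\oplus\mathbf{Z}_0\oplus\mathbf{T}_1\oplus\mathbf{Z}_1\oplus\dots\oplus\mathbf{T}_m\oplus\mathbf{Z}_m .
\]
Here $\mathbf{Z}_i$ is a $\mathbb{Z}$-indexed ordinal sum of copies of $\W(\RR,1)$ if some $A_h$ has a component above $K_i^h$ and, when $i<m$, below $K_{i+1}^h$. Otherwise $\mathbf{Z}_i$ is omitted. Let $\iota\colon S\cap C\to D$ be the union of the $\iota_i$. It preserves idempotents, so in particular $\iota(0)=0$.

Let $X$ be the set of all maps $v=\sigma\circ h|_S$, where $h$ is a point and $\sigma\colon h(S)\to D$ is a partial embedding extending $\iota$. For any $h$, such a $\sigma$ is obtained as follows. Choose an $h$-chart for each $K_i$. Then partially embed the parts of $h(S)$ in the other components of $A_h$, in their order, into distinct summands of the appropriate $\mathbf{Z}_i$. The union of these maps is a partial embedding, by the definition of ordinal sums. Note that the charts can be chosen freely, and that the summands used in $\mathbf{Z}_i$ can be taken arbitrarily low or arbitrarily high.

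Since points separate elements, $a\mapsto(v(a))_{v\in X}$ is injective on $S$. It preserves the BL-operations defined in $S$, and $\iota(\forall a)\le v(a)\le\iota(\exists a)$ for $a\in S_0$. By Lemma \ref{L:completion}, it remains to show that these bounds are the infimum and the supremum of $\{v(a):v\in X\}$ in $\mathbf{D}$.

\smallskip
{\em Infima.} Let $c:=\forall a$ and $d>\iota(c)$. We need $v\in X$ with $v(a)<d$. This is clear if $h(a)=c$ for some $h$. So assume that $c<h(a)$ for all $h$, and let $c\in K_i$.
\begin{itemize}
\item Suppose $h(a)\sim c$ for some $h$. Put $b:=a\imp c$ and $f:=\exists b$. By (C1), $g(b)\in K_i^g$ for all points $g$, and $f>c$. Assume $f\in K_i$. Then $c<f\imp c\in K_i$. Moreover, $f\imp c\le g(a)$ for all $g$: this is clear if $c\ll g(a)$, and otherwise $g(a)=g(b)\imp c\ge f\imp c$ by (C2). This contradicts $c=\forall a$. Hence $b$ ascends in $K_i$.

In particular $\mathbf{T}_i\ne\mathbf{2}$, and by lowering $d$ we may assume $d\sim\iota(c)$. Lemma \ref{L:charts}(2) gives $v$ with $v(a)\imp\iota(c)=v(b)>d\imp\iota(c)$. Therefore $v(a)<d$.

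\item Suppose $c\ll h(a)$ for all $h$. By Lemma \ref{L:rigid}(3), $K_i=\{c\}$, so $\mathbf{T}_i=\mathbf{2}$. If $i<m$ and $a$ descends in $K_{i+1}$, then $\mathbf{Z}_i$ is omitted, by Lemma \ref{L:rigid}(4). So $\mathbf{T}_{i+1}$ directly follows $\iota(c)$, and Lemma \ref{L:charts}(3) gives $v$.

Otherwise, some $h(a)$ is below $K_{i+1}^h$ (if $i<m$) or smaller than $1$ (if $i=m$). Then $\mathbf{Z}_i$ is present and directly follows $\iota(c)$. Placing $h(a)$ in a sufficiently low summand of $\mathbf{Z}_i$ gives $v$.
\end{itemize}

{\em Suprema.} Let $c:=\exists a$ and $d<\iota(c)$. We need $v\in X$ with $v(a)>d$, and may assume that $h(a)<c$ for all $h$.
\begin{itemize}
\item Suppose $c$ is not idempotent. Let $c\in K_i$ and put $b:=c\imp a$. From $a=c*b\le c*\exists b$ we get $c=c*\exists b$, so $c\ll\exists b$ by (C3). By (C1), $h(b)\sim h(a)$ for all $h$, so $b$ ascends in $K_i$. The element $\iota(c)\imp d\sim d$ is not above the component of $\iota(c)$. Hence Lemma \ref{L:charts}(2) gives $v$ with $\iota(c)\imp v(a)=v(b)>\iota(c)\imp d$. Therefore $v(a)>d$.

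\item Suppose $c$ is idempotent. As $c\neq0$, either $c=\min K_{i+1}$ for some $i<m$, or $c=1$, in which case put $i:=m$. Accordingly, $\iota(c)$ is the least element of $\mathbf{T}_{i+1}$ or is $1$. If $a$ ascends in $K_i$, then $\mathbf{Z}_i$ is omitted, by Lemma \ref{L:rigid}(2), and Lemma \ref{L:charts}(2) gives $v$.

Otherwise, some $h(a)$ is above $K_i^h$ and smaller than $c$. Then $\mathbf{Z}_i$ is present and directly precedes $\iota(c)$. Placing $h(a)$ in a sufficiently high summand of $\mathbf{Z}_i$ gives $v$.\qedhere
\end{itemize}
\end{proof}

\subsection{Main completeness theorem}

We begin with the soundness of the two additional axioms.

\begin{lemma}\label{L:sound}
{\rm(LB)} holds in every safe structure, and {\rm(RC)} holds in every structure over a standard chain.
\end{lemma}

\begin{proof}
(RC) follows from the continuity of $x\mapsto x*x$. For (LB), fix a world. Let $f$, $y$ and $c$ be the values of $\nu$, $\psi$ and $\square\varphi$. Let $\alpha$ and $\beta=y\imp y*f$ be the values of the two conjuncts of the antecedent. We may assume $\alpha\wedge\beta>f$. Let $K$ be the component of $f$.

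Since $\alpha>f$, (C2) shows that no value of $\varphi$ is below $K$. If $y$ is above $K$, or if $y\in K$ and $y*f$ is not least in $K$, then $\beta=f$. As $\beta>f$, it follows that $y*f$ is a lower bound of $K$, and hence of the values of $\varphi$. So $y*\beta\le y*f\le c$, that is, $\beta\le y\imp c$.
\end{proof}

\begin{theorem}\label{T:main}
For every finite set $\Gamma\cup\{\varphi\}\subseteq Fm$,
\[
\Gamma\vdash_{\SF(\BL)^+}\varphi\quad\text{if and only if}\quad\Gamma\vDash_{\SF(\TT)}\varphi .
\]
Equivalently, the algebras $\mathbf{T}^X$ with $\mathbf{T}\in\TT$ generate $\mathbb{MBL}^+$ as a quasivariety.
\end{theorem}

\begin{proof}
Soundness follows from that of $\SF(\BL)$ and Lemma \ref{L:sound}. Suppose $\varphi$ is not derivable from $\Gamma$. By algebraizability and Lemma \ref{L:basic}(2), there is a valuation $w$ in an FSI algebra of $\mathbb{MBL}^+$ with $w(\Gamma)\subseteq\{1\}$ and $w(\varphi)\ne1$. Let $S_0$ consist of $0$, $1$ and the values of the subformulas of $\Gamma\cup\{\varphi\}$, and let $\eta\colon S_0\to T^X$ be given by Theorem \ref{T:partial}. Put $e(x,p):=\eta(w(p))(x)$ for the variables involved, and define $e$ arbitrarily on the others. By induction, each of these subformulas $\psi$ has value $\eta(w(\psi))(x)$ at $x$. So $\langle X,e,\mathbf{T}\rangle$ is a model of $\Gamma$ and not of $\varphi$.
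\end{proof}

\begin{corollary}\label{C:dec}
It is decidable whether $\Gamma\vDash_{\SF(\TT)}\varphi$ for finite $\Gamma$.
\end{corollary}

\begin{proof}
The relation is recursively enumerable by Theorem \ref{T:main}. By the proof of Theorem \ref{T:partial} and Lemma \ref{L:completion}, it fails exactly when there is a countermodel over a chain $\mathbf{D}$ of the form used there, where only the subformulas of $\Gamma\cup\{\varphi\}$ are required to have values.

For a given $\mathbf{D}$, this is expressed by a first-order sentence. The sentence asserts that values can be assigned to the modal subformulas with the following property. Let $Y$ be the set of all tuples of values for the variables that satisfy $\Gamma$ and the inequalities $\square\psi\le\psi$ and $\psi\le\lozenge\psi$ for these subformulas. Then $Y$ contains a tuple refuting $\varphi$, and the assigned values are the corresponding infima and suprema over $Y$.

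The chains $\mathbf{D}$ can be listed effectively, with interpretations in $\langle\RR,+,<,\mathbb{Z}\rangle$, whose theory is decidable \cite{W99}. So failure of the relation is recursively enumerable too.
\end{proof}

\begin{theorem}\label{T:indep}
Over $\SF(\BL)$, neither of {\rm(RC)} and {\rm(LB)} is derivable from the other. In particular, there is a formula that holds in all safe structures and is not a theorem of $\SF(\BL)$.
\end{theorem}

\begin{proof}
The ordinal sum of the MV-chain $\{0,\frac12,1\}$ and $\W(\RR)$ is complete, so all structures over it are safe and satisfy (LB). If the values of $p$ exhaust the second component, then $\square(p*p)$ has value $\frac12$ and $\square p*\square p$ has value $0$ (compare \cite{HM08}).

For the other direction, let $\mathbf{B}$ be $\Prd$ with a new singleton component $\{\varepsilon\}$ between $0$ and $(0,1]$. Let $\mathbf{A}$ be the subalgebra of $\Prd^{\,\mathbb{N}}\times\mathbf{B}$ consisting of $0$ and the elements with no zero coordinate. Let $C$ be the diagonal copy of $\Prd$. For $a\ne0$, the least element of $C$ that is at least $a$ is the supremum of the real coordinates of $a$. The greatest element of $C$ that is at most $a$ is $0$ if the last coordinate is $\varepsilon$, and is the infimum of the coordinates otherwise. Both operations commute with squaring. Also, $a\vee c=1$ with $c\in C\setminus\{1\}$ forces $a=1$. By Lemma \ref{L:basic} we obtain a monadic BL-algebra, and it satisfies (RC).

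Give $\nu$, $\varphi$ and $\psi$ the values
\[
f:=\tfrac12\in C,\qquad a:=\bigl((\tfrac12,\tfrac14,\tfrac18,\dots),\tfrac12\bigr),\qquad b:=\bigl((1,1,\dots),\varepsilon\bigr).
\]
Then $(f\imp a)\imp a=f$, and $b\imp b*f$ has last coordinate $1$. So the antecedent of (LB) has last coordinate $1$. But $\forall a=0$, so the consequent is $(b\imp0)\vee f=f$.
\end{proof}

\subsection{The product and \L ukasiewicz cases}

\begin{theorem}\label{T:prodfin}
$\SF(\mathcal{P})$ is finitely strongly complete with respect to $\SF(\Prd)$. Likewise, as first proved in \cite{CDS-a}, $\SF(\mathcal{L})$ is finitely strongly complete with respect to $\SF(\Luk)$.
\end{theorem}

\begin{proof}
Let $\mathbf{A}$ be an FSI monadic product algebra or monadic MV-algebra. It suffices to prove Theorem \ref{T:partial} for $\mathbf{A}$, with $\mathbf{T}=\Prd$ or $\mathbf{T}=\Luk$ respectively.

The axioms (RC) and (LB) were used only for items (3) and (4) of Lemma \ref{L:rigid}. Each of their hypotheses implies that some $A_h$ has a component above that of $\forall b$. This is impossible in an MV-chain. In a product chain it forces $\forall b=0$, and both conclusions hold because the components are $\{0\}$ and at most one cancellative component. So the construction of $\mathbf{D}$ and $X$ applies to $\mathbf{A}$.

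In the MV case, $\mathbf{D}$ is $\mathbf{2}$ or $\W(\RR,1)\cong\Luk$. In the product case with $C\ne\{0,1\}$, add an element of $C\setminus\{0,1\}$ to $S_0$. Then $\mathbf{D}=\mathbf{2}\oplus\W(\RR)\cong\Prd$.

In the product case with $C=\{0,1\}$, assume $0,1\in S_0$. Let $X$ consist of all $\sigma\circ h|_{S_0}$, where $h$ is a point and $\sigma$ partially embeds $h(S_0)$ into $\Prd$. This set separates $S_0$, and it is closed under composition with the automorphisms $x\mapsto x^r$, $r>0$. Hence $\inf_v v(a)=0=\forall a$ for $a\ne1$, and $\sup_v v(a)=1=\exists a$ for $a\ne0$.
\end{proof}

\section{Infinitary S5-modal logics based on continuous t-norms}

The logics $\SF(\TT)$ and $\SF(\Prd)$ are not finitary, since their non-modal fragments are not. To handle infinite sets of premises, fix a countably infinite set $R$ of auxiliary variables, disjoint from $Prop$, and consider the rules
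\[
\text{Inf: }\ \frac{\chi\vee(\alpha\imp\beta^n)\ \text{ for all }n\ge1}{\chi\vee(\alpha\imp\alpha*\beta)}
\qquad\qquad
\text{Den: }\ \frac{\chi\vee(\alpha\imp\square r)\vee(\square r\imp\beta)}{\chi\vee(\alpha\imp\beta)},
\]
where $r\in R$ does not occur in $\chi,\alpha,\beta$. The first is the rule of \cite{Kulacka18}. The second is the rule of \cite{TT84} with $\square r$ in place of $r$. For $\Gamma\cup\{\varphi\}\subseteq Fm$, write $\Gamma\vdash_\infty\varphi$ if $\varphi$ belongs to the least set of formulas over $Prop\cup R$ that contains $\Gamma$ and the axioms of $\SF(\BL)$ and is closed under Modus Ponens, Necessitation, Inf and Den.

The next lemma is a Rasiowa--Sikorski argument. It plays the role of the prelinear extension theorems of \cite{Kulacka18,CDS-a}. For $Y\cup\{x\}\subseteq B$, say that the pair $(Y,x)$ {\em holds} in the algebra $\mathbf{B}$ if, for every $z\in B$,
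\[
z\vee y=1\text{ for all }y\in Y\quad\text{implies}\quad z\vee x=1 .
\]

\begin{lemma}\label{L:RS}
Let $\mathbf{B}$ be a countable monadic BL-algebra, let $\mathcal{R}$ be a countable set of pairs that hold in $\mathbf{B}$, and let $a\in B\setminus\{1\}$. Then $\mathbf{B}$ has an FSI quotient $\mathbf{A}$ in which the image of $a$ is not $1$ and the images of all the pairs hold. Moreover, the points $h$ of $\mathbf{A}$ such that the images of all the pairs hold in $A_h$ separate the elements of $A$.
\end{lemma}

\begin{proof}
List the triples $(z_n,Y_n,x_n)$ with $z_n\in B$ and $(Y_n,x_n)\in\mathcal{R}$. We define an increasing sequence in $\exists B\setminus\{1\}$, starting from $j_0:=\forall a$. If $j_n\vee z_n\vee x_n=1$, put $j_{n+1}:=j_n$. Otherwise choose $y_n\in Y_n$ with $j_n\vee z_n\vee y_n\ne1$, and put $j_{n+1}:=\forall(j_n\vee z_n\vee y_n)$. Let $J$ be a maximal proper lattice ideal of $\exists B$ containing all $j_n$, and put
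\[
P:=\{b\in B: b\vee j=1\text{ for some }j\in J\}.
\]
This is a filter, and it is closed under $\forall$ by (M4). Since $J$ is proper and maximal, $P\cap\exists B=\exists B\setminus J$. In particular $a\notin P$. For $c,d\in\exists B$, the elements $c\imp d$ and $d\imp c$ cannot both lie in $J$, so $\mathbf{A}:=\mathbf{B}/P$ is FSI. If $z_n\vee x_n\notin P$, then $y_n$ was chosen at step $n$, and $z_n\vee y_n\notin P$ because $j_{n+1}\notin P$. So the pairs hold in $\mathbf{A}$.

Given $b\ne1$ in $A$, repeat the construction in $\mathbf{A}$ with both quantifiers replaced by the identity. We get a prime filter $Q$ with $b\notin Q$ such that the pairs hold in $A/Q$. If $c\in Q\cap\exists A$, then $c\vee j=1$ for some $j\ne1$. By (M4), $c\vee\forall j=1$, so $c=1$. Thus $Q$ defines a point.
\end{proof}

Call a BL-chain {\em weakly Archimedean} if $x=x*y$ whenever $x\le y^n$ for all $n$. Standard chains have this property, because $\lim y^n$ is an idempotent not exceeding $y$. In a weakly Archimedean chain, the group of each component is Archimedean. This is immediate for cancellative components. For a bounded one $\W(G,u)$, if $y<0$ and $ny>-u$ for all $n$, then $x:=-u-y$ violates the condition. So, by H\"older's theorem, each $\widehat K$ embeds into $\W(\RR)$ or, preserving its least element, into $\W(\RR,1)$.

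\begin{theorem}\label{T:strong}
For every $\Gamma\cup\{\varphi\}\subseteq Fm$, we have $\Gamma\vdash_\infty\varphi$ if and only if $\Gamma\vDash_{\SF(\TT)}\varphi$.
\end{theorem}

\begin{proof}
For soundness, consider the formulas true in all standard models of $\Gamma$ under all interpretations of $R$. This set is closed under Inf, because standard chains are weakly Archimedean. If the conclusion of Den fails at a world, give $r$ a constant value strictly between the values of $\beta$ and $\alpha$ there. The structure is still a model of $\Gamma$, and the premise of Den now fails. So the set is also closed under Den.

Suppose $\Gamma\nvdash_\infty\varphi$. Let $\mathbf{B}$ be the Lindenbaum algebra of the set of formulas over $Prop\cup R$ derivable from $\Gamma$. By Inf and Den, for all $x,y\in B$ the pairs
\[
\bigl(\{x\imp y^n:n\ge1\},\ x\imp x*y\bigr),\qquad
\bigl(\{(x\imp c)\vee(c\imp y):c\in\exists B\},\ x\imp y\bigr)
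\]
hold in $\mathbf{B}$. Lemma \ref{L:RS} gives a countable FSI algebra $\mathbf{A}$, a valuation in it satisfying $\Gamma$ but not $\varphi$, and a separating set $X$ of points. For $h\in X$, the chain $A_h$ is weakly Archimedean, and there is an element of $C=\exists A$ strictly between any two of its elements.

Thus $C$ and these $A_h$ are countable, densely ordered and weakly Archimedean. Any such chain is a dense subalgebra of a standard chain. Indeed, a subgroup of $\RR$ is cyclic or dense, so each non-singleton component embeds densely into $\W(\RR)$ or $\W(\RR,1)$. Replacing the components accordingly gives a densely ordered real sum in which the chain is dense, and Lemma \ref{L:completion} applies.

Let $\mathbf{T}\supseteq C$ and $\mathbf{T}_h\supseteq A_h$ be such standard chains. As $C$ is dense in both, the identity of $C$ extends to an order isomorphism $T_h\to T$. This map preserves the t-norms by continuity, and hence also their residua. So we may regard each $h\in X$ as a homomorphism into $\mathbf{T}$ fixing $C$. If $\forall a<\inf_{h\in X}h(a)$, any $c\in C$ strictly between them satisfies $c\le a$, which is impossible. Similarly, $\exists a=\sup_{h\in X}h(a)$. So $\mathbf{A}$ embeds into $\mathbf{T}^X$, and we obtain a standard model of $\Gamma$ that is not a model of $\varphi$.
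\end{proof}

\subsection*{The product case}

\begin{theorem}\label{T:prodinf}
The extension of $\SF(\mathcal{P})$ by {\rm Inf} is strongly complete with respect to $\SF(\Prd)$.
\end{theorem}

\begin{proof}
Soundness is as above. For completeness, apply Lemma \ref{L:RS} to the Lindenbaum algebra, using only the pairs given by Inf. We get an FSI monadic product algebra $\mathbf{A}$ separated by points with weakly Archimedean images. It suffices to embed $\mathbf{A}$ into some $\Prd^{\,X}$.

These images and $C$ embed into $\Prd$. Identify $C$ with a subalgebra of $\Prd$, and let $X$ be the set of BL-homomorphisms $v\colon A\to\Prd$ fixing $C$. By H\"older's theorem, any two embeddings of $C$ differ by an automorphism $x\mapsto x^r$. So $X$ separates $A$. If $C=\{0,1\}$, we conclude as in Theorem \ref{T:prodfin}. Otherwise fix $f\in C$ with $0<f<1$.

Suppose $s:=\sup_v v(a)<c:=\exists a$. Take a power $N$ of $2$ with $s^N<fc^N$, and the least $k$ with $f^k<c^N$. Then $s^N<f^k$, so $a^N\le f^k$. By (M5), $c^N\le f^k$, a contradiction.

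Suppose $i:=\inf_v v(a)>c:=\forall a$. Some power of $f$ is at most $i$, and hence at most $a$, so $c>0$. By the previous paragraph, $\exists(a\imp c)=\sup_v c/v(a)=c/i$. Thus $i=(c/i)\imp c$ belongs to $C$. Since $i\le a$, this contradicts $c=\forall a$.
\end{proof}

\subsection*{Substitution-invariant rules do not suffice}

A {\em rule} is a pair $(\Delta,\delta)$ with $\Delta\cup\{\delta\}\subseteq Fm$, where $\Delta$ may be empty, finite or infinite. A set of rules {\em axiomatizes} a logic if the consequences of each $\Gamma$ form the least superset of $\Gamma$ closed under all substitution instances of the rules. In this sense, $\SF(\Luk)$ and $\SF(\Prd)$ have countable axiomatizations, by \cite{CDS-a} and Theorem \ref{T:prodinf}. We now show that $\SF(\TT)$ has none.

Let $\mathbf{T}^*$ be the standard chain whose t-norm is \L ukasiewicz on $[\frac13,\frac23]$, via $\lambda(t):=(1+t)/3$, and the minimum elsewhere. Put $c_n:=(1+2^{-n})/6$, so that $c_0=\frac13$ and $c_n$ decreases to $\frac16$. Name the variables $p,q,s,g,f_0,f_1,\dots$, and let $Fm_n$ be the set of formulas containing no $f_i$ with $i>n$.

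Let $U=(U_0\supseteq U_1\supseteq\cdots)$ be a sequence of sets of irrationals in $[0,1]$ with non-empty intersection. We define a structure $\mathbf{M}_U$ over $\mathbf{T}^*$. Its worlds are the triples $(t,x,y)$ with $t\in U_0$ such that either
\begin{itemize}\itemsep0em
\item $y=1$, $x\in(0,\frac16)\cup\{c_n:n\ge0\}\cup\{1\}$, and $t\in U_n$ whenever $x<c_n$; or
\item $x=1$ and $y\in(0,\frac16)$.
\end{itemize}
At $(t,x,y)$, the variables $p,q,s,g,f_n$ have the values $\lambda(t),x,y,\frac23,c_n$, respectively.

\begin{lemma}\label{L:coherent}
For $\psi\in Fm_n$, whether $\mathbf{M}_U$ is a model of $\psi$ depends only on $U_0,\dots,U_n$.
\end{lemma}

\begin{proof}
Put $I:=(0,c_n)$ and $E:=\{0,c_0,\dots,c_n\}\cup[\frac13,1]$. The set $E$ is a topologically closed subalgebra of $\mathbf{T}^*$. Let $\tau(p,q,s)$ be a BL-polynomial with coefficients in $E$. We show that its infimum and supremum over the worlds lie in $E$ and depend only on $\tau$ and $U_0,\dots,U_n$. The lemma then follows by induction, replacing modal subformulas by their values.

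The worlds with $x,y\notin I$ are determined by $U_0,\dots,U_n$, and there $\tau$ takes values in $E$. The subalgebras $E\cup\{x\}$, $x\in I$, are all isomorphic over $E$. So, for fixed $t$, the function $x\mapsto\tau(\lambda(t),x,1)$ on $I$ is either the identity or a constant in $E$. The same is true of $y\mapsto\tau(\lambda(t),1,y)$. A world $(t,x,1)$ with $x\in I$ exists exactly when $t\in U_n$, and a world $(t,1,y)$ with $y\in I$ exists exactly when $t\in U_0$. Consequently $U_0,\dots,U_n$ determine the set $V$ of values of $\tau$ lying in $E$, and also whether $\tau$ takes a value in $I$.

If it does not, its infimum and supremum are those of $V$. Suppose it does, say $\tau(\lambda(t),x,1)=x\in I$ at some world; the other case is analogous. Take $t'\in\bigcap_k U_k$. Modulo the filter $[\frac13,1]$, the elements $\lambda(t)$ and $\lambda(t')$ are congruent, and the class of $x$ is $\{x\}$. So $\tau(\lambda(t'),x,1)=x$, and therefore $\tau$ has value $x'$ at each world $(t',x',1)$ with $0<x'<\frac16$. Its infimum is thus $0$. Modulo the filter $(0,1]$, the element $x$ is congruent to $1$. So the value of $\tau$ at the world $(t,1,1)$ is a non-zero element of $E$, and hence at least $c_n$. The supremum of $\tau$ is thus $\sup V$.
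\end{proof}

We use the following theorem of Hurewicz \cite[Section 27]{Kechris95}: in the Polish space of non-empty compact subsets of $[0,1]$, the set $\{L:L\subseteq\mathbb{Q}\}$ is complete coanalytic. In particular, its complement is not coanalytic.

\begin{theorem}\label{T:no}
Let $\mathbf{T}^*\in\mathbb{C}\subseteq\TT$. Then no countable set of rules axiomatizes $\SF(\mathbb{C})$.
\end{theorem}

\begin{proof}
For a non-empty compact $L\subseteq[0,1]$, let $L_n$ be the union of the intervals $[k2^{-n},(k+1)2^{-n}]\subseteq[0,1]$ that meet $L$, and let $U_n:=L_n\setminus\mathbb{Q}$. Define $\Gamma_L\subseteq Fm$ by declaring that $\psi\in Fm_n$ belongs to $\Gamma_L$ if and only if it holds in the structure given by $(U_0,\dots,U_n,U_n,U_n,\dots)$. By Lemma \ref{L:coherent}, this does not depend on $n$. Whether $\psi\in\Gamma_L$ depends only on which of finitely many closed intervals meet $L$. Hence $L\mapsto\Gamma_L$ is a Borel map into $2^{Fm}$.

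We claim that $\Gamma_L$ is closed under $\vDash_{\SF(\mathbb{C})}$ if and only if $L\not\subseteq\mathbb{Q}$. If $L$ contains an irrational, then $\bigcap_n U_n\ne\emptyset$. By Lemma \ref{L:coherent}, $\Gamma_L$ is then the set of formulas true in $\mathbf{M}_U$, so it is closed.

Now let $L\subseteq\mathbb{Q}$. If $N\subseteq[0,1]$ is a finite union of closed intervals with rational endpoints, possibly degenerate, then McNaughton's theorem \cite{CDM00} gives a term in $p,\imp,0$ whose value in $\Luk$ is $1$ exactly on $N$. Let $\kappa_N$ be this term with $f_0$ in place of $0$. By inspection of the structures, $s\vee g\notin\Gamma_L$, whereas $\Gamma_L$ contains the following formulas, for all $n$ and all rational $\rho\in[0,1]$:
\begin{enumerate}[(i)]\itemsep0em
\item $g\leftrightarrow\square g$, \ $f_n\leftrightarrow\square f_n$;
\item $\neg\neg s$, \ $s\vee(s\imp f_n)$, \ $\neg\square q$;
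\item $f_0\imp f_0*f_0$, \ $f_0\imp p$, \ $p\imp g$, \ $((p\imp f_0)\imp f_0)\imp p$;
\item $(f_n\imp q)\vee\kappa_{L_n}$, \ $\kappa_{\{\rho\}}\imp g$.
\end{enumerate}
Suppose that $s\vee g$ fails at a world $w$ of a standard model of these formulas. We write variables for their values. By (i), $g$ and the $f_n$ are constant, and $g<1$. By (ii), $0<s(w)\le f_n$ for all $n$, and there is a world $w'$ with $q(w')<s(w)$. By (iv), every $\kappa_{L_n}$ has value $1$ at $w'$.

By (iii) and (C2), $p(w')$ lies in a component $K$ with least element $f_0$. The MV-chain $\widehat K$ embeds into $\Luk$. Let $\rho$ be the image of $p(w')$. Then $\rho\in\bigcap_nL_n=L$, so $\rho$ is rational, and $\kappa_{\{\rho\}}$ has value $1$ at $w'$. By (iv), $g=1$, a contradiction. Thus $\Gamma_L\vDash_{\SF(\mathbb{C})}s\vee g$, and the claim follows.

Finally, suppose that countably many rules $(\Delta_i,\delta_i)$ axiomatize $\SF(\mathbb{C})$. Then a set $\Gamma$ is closed under consequence if and only if, for every substitution $\sigma\in Fm^{Prop}$ and every $i$, $\sigma(\Delta_i)\subseteq\Gamma$ implies $\sigma(\delta_i)\in\Gamma$. This condition on $\Gamma$ is coanalytic. By the claim, $\{L:L\not\subseteq\mathbb{Q}\}$ is then a Borel preimage of a coanalytic set, contrary to Hurewicz's theorem.
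\end{proof}

In particular, $\SF(\BL)^+$ together with Inf is not strongly complete with respect to $\SF(\TT)$, although the first-order versions of (RC) and Inf suffice when arbitrarily many variables are available \cite{CDS-b}.

\end{document}
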